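\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[a4paper,margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\title[A short proof of self-improvement]{A short proof of self-improvement for absolutely Ces\`aro bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Arnold's theorem that a
$p$-absolutely Ces\`aro bounded operator with constant $K>1$ is
$q$-absolutely Ces\`aro bounded whenever $1\leq q<q_0=pK/(K-1)$.
The proof consists of choosing one extremal finite set of integers and
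applying Bernoulli's inequality. It needs no renorming and no prior bound
on the powers of the operator. It also gives an explicit constant, of the
optimal order as $q\uparrow q_0$, and a weak-type estimate at $q=q_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Banach space $X$. For
$1\leq p<\infty$, write $C_{p,\mathrm{ac}}(T)$ for the smallest
$C\in[0,\infty]$ such that
\[
\sum_{k=0}^{N-1}\|T^kx\|^p\leq CN\|x\|^p
\qquad(x\in X,\ N\geq1).
\]
When this constant is finite, $T$ is said to be \emph{$p$-absolutely
Ces\`aro bounded} ($p$-ACB).

The case $p=1$ goes back to Luo and Hou \cite{LuoHou}. Berm\'udez,
Bonilla, M\"uller and Peris \cite{BBMP} found weighted shifts which
satisfy the condition although their powers are unbounded. For general
$p$, Cohen, Cuny, Eisner and Lin \cite[Proposition~3.1]{CCEL} showed that
$K=C_{p,\mathrm{ac}}(T)\in(1,\infty)$ implies
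\begin{equation}\label{eq:growth}
\|T^n\|=O(n^{1/q_0}),\qquad\text{where }q_0=\frac{pK}{K-1}.
\end{equation}
Recently, Arnold \cite[Theorem~3.1]{Arnold} proved that such an operator
is $q$-ACB for all $1\leq q<q_0$, and that no larger range is possible.
His proof first uses \eqref{eq:growth} to build an equivalent norm in
which $\|T\|$ is at most slightly larger than $1$. It then estimates the
level sets of an orbit in the new norm, integrates over the levels, and
absorbs a term into the left-hand side.

The theorem has a counterpart for Muckenhoupt weights on the line.
Bojarski, Sbordone and Wik \cite{BSW} showed, using decreasing
rearrangements, that an $A_1$ weight with constant $K$ is locally in $L^r$
for $r<K/(K-1)$. Parissis and Rela \cite[Section~3]{PR} obtained the
one-sided version and weak-type estimates at the endpoint. These results
do not directly give the exponent $q_0$, because passing from a sequence
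to a step function can increase the constant; see
Remark~\ref{rem:step}.

We prove Arnold's theorem by bounding directly the sum of any $m$ of the
numbers $\|Tx\|^p,\ldots,\|T^Nx\|^p$. This is done in
Lemma~\ref{lem:sets}. It shows that the $m$-th largest of
$\|Tx\|,\ldots,\|T^Nx\|$ is at most
\[
(2K)^{1/p}(N/m)^{1/q_0}\|x\|,
\]
and the theorem follows by summing $q$-th powers. The estimate
\eqref{eq:growth} is now the case $m=1$. Section~\ref{sec:main} contains
the whole proof, together with a verification of optimality.
Section~\ref{sec:endpoint} records what the same bound gives at $q=q_0$.
The other results of \cite{Arnold}, on type, eventual positivity and the
Katznelson--Tzafriri theorem, are not considered here.

Two ingredients of the lemma come from earlier work. Splitting a set into
maximal intervals, and controlling each by a neighbouring value, is the
usual device in \cite{Arnold,PR}. Obtaining the exponent $1/K$ from a sum
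whose relative increase at step $n$ is at least $1/(Kn)$ is the idea of
\cite[Lemma~3.2]{CCEL}; see also the remarks following that lemma, which
point to Kornfeld and Kosek \cite{KK}. What we add is the observation that
this growth argument applies to a union of $m$ intervals, since adjoining
a neighbouring point never increases the number of intervals. No result
from these papers is used in the proofs.

\subsection*{Notation and conventions}

The space $X$ is nonzero, and the scalars may be real or complex. Taking
$N=1$ in the definition shows that $C_{p,\mathrm{ac}}(T)\geq1$.
An \emph{interval} is a nonempty finite set of consecutive integers. For a
finite set $F$ of indices, $|F|$ is its cardinality and
$a(F)=\sum_{k\in F}a_k$.

\section{Self-improvement on arbitrary Banach spaces}\label{sec:main}

We begin with an inequality for scalar sequences.

\begin{lemma}\label{lem:sets}
Let $K\geq1$, and let $(a_k)_{k\geq0}$ be non-negative numbers such that
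\begin{equation}\label{eq:window}
a_j+a_{j+1}+\cdots+a_{j+\ell-1}\leq K\ell\,a_j
\qquad(j\geq0,\ \ell\geq1).
\end{equation}
Then every set $E\subseteq\{1,\ldots,N\}$ with $m\geq1$ elements satisfies
\[
a(E)\leq2K\,m^{1/K}N^{1-1/K}a_0.
\]
\end{lemma}

\begin{proof}
Put $\Phi(F)=a(F)/(|F|+m)^{1/K}$. Consider the nonempty sets
$F\subseteq\{1,\ldots,N\}$ which are unions of at most $m$ intervals and
satisfy $\Phi(F)\geq\Phi(E)$. The set $E$ is one of them. Choose such an
$F$ of largest cardinality, and let $n=|F|+m\leq2N$.

Each maximal interval $I$ of $F$ has a left neighbour $\min I-1$, which is
non-negative and lies outside $F$. Among these neighbours, let $j$ be one
for which $a_j$ is largest. Applying \eqref{eq:window} to $I$ together
with its left neighbour gives $a(I)\leq K(|I|+1)a_j$. There are at most
$m$ maximal intervals, so
\begin{equation}\label{eq:neighbour}
a(F)\leq Kn\,a_j.
\end{equation}

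The set $F\cup\{j\}$ is again a union of at most $m$ intervals. By
\eqref{eq:neighbour} and Bernoulli's inequality,
\[
a(F\cup\{j\})\geq\Bigl(1+\frac1{Kn}\Bigr)a(F)
\geq\Bigl(\frac{n+1}{n}\Bigr)^{1/K}a(F),
\]
that is, $\Phi(F\cup\{j\})\geq\Phi(F)$. By the choice of $F$, the set
$F\cup\{j\}$ cannot be contained in $\{1,\ldots,N\}$. Hence $j=0$, and
\eqref{eq:neighbour} yields
\[
\frac{a(E)}{(2m)^{1/K}}=\Phi(E)\leq\Phi(F)
\leq Kn^{1-1/K}a_0\leq K(2N)^{1-1/K}a_0.\qedhere
\]
\end{proof}

The following is \cite[Theorem~3.1]{Arnold}, with an explicit constant.

\begin{thm}\label{thm:main}
Let $1\leq p<\infty$, and let $T$ be a $p$-ACB operator on $X$ with
$K=C_{p,\mathrm{ac}}(T)$. If $K=1$, then $\|T\|\leq1$. If $K>1$ and
$q_0=pK/(K-1)$, then $T$ is $q$-ACB for every $1\leq q<q_0$, and
\[
C_{q,\mathrm{ac}}(T)\leq(2K)^{q/p}\frac{q_0}{q_0-q}.
\]
\end{thm}

\begin{proof}
Fix $x\in X$. The $p$-ACB inequality for the vector $T^jx$ says that
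$a_k=\|T^kx\|^p$ satisfies \eqref{eq:window}. When $K=1$, the case $j=0$,
$\ell=2$ reads $a_1\leq a_0$, so $\|T\|\leq1$.

Suppose that $K>1$. For $N\geq1$, list $\|Tx\|,\ldots,\|T^Nx\|$ in
non-increasing order as $b_1\geq\cdots\geq b_N$. Lemma~\ref{lem:sets},
applied to the positions of the $m$ largest terms, gives
$mb_m^p\leq2Km^{1/K}N^{1-1/K}\|x\|^p$. Equivalently,
\begin{equation}\label{eq:rearranged}
b_m\leq(2K)^{1/p}\Bigl(\frac Nm\Bigr)^{1/q_0}\|x\|
\qquad(1\leq m\leq N).
\end{equation}
Let $\theta=q/q_0<1$ and $C=(2K)^{q/p}/(1-\theta)$. Since
$\sum_{m=1}^Nm^{-\theta}\leq N^{1-\theta}/(1-\theta)$, we get
\[
\sum_{k=1}^N\|T^kx\|^q=\sum_{m=1}^Nb_m^q\leq CN\|x\|^q.
\]
As $C\geq1$, adding the term $k=0$ gives
$\sum_{k=0}^N\|T^kx\|^q\leq C(N+1)\|x\|^q$, which also holds for $N=0$.
Thus $C_{q,\mathrm{ac}}(T)\leq C$.
\end{proof}

Optimality is shown in \cite[Example~3.2]{Arnold} by means of the shifts
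of \cite[Theorem~2.1]{BBMP}. We include a direct computation.

\begin{example}\label{ex:shift}
Given $1\leq p<\infty$ and $K>1$, let $q_0=pK/(K-1)$. Consider the
positive operator $W$ on $\ell^p(\N)$ with $We_1=0$ and
$We_j=(j/(j-1))^{1/q_0}e_{j-1}$ for $j\geq2$. Then $W^ke_j$ equals
$(j/(j-k))^{1/q_0}e_{j-k}$ if $k<j$, and vanishes otherwise. With
$\beta=p/q_0=1-1/K$, it follows that
\[
\frac1N\sum_{k=0}^{N-1}\|W^kx\|^p
=\sum_{j\geq1}|x_j|^p\,\frac1N
\sum_{0\leq k<\min\{N,j\}}\Bigl(\frac j{j-k}\Bigr)^\beta.
\]
The terms of the inner sum increase with $k$. The coefficient of
$|x_j|^p$ is therefore at most their average over $0\leq k<j$, which is
$j^{\beta-1}\sum_{m=1}^jm^{-\beta}\leq1/(1-\beta)=K$. Hence
$C_{p,\mathrm{ac}}(W)\leq K$. In the other direction, for every $q\geq1$,
\[
\frac1N\sum_{k=0}^{N-1}\|W^ke_N\|^q
=\frac1N\sum_{m=1}^N\Bigl(\frac Nm\Bigr)^{q/q_0}
\xrightarrow[N\to\infty]{}\int_0^1t^{-q/q_0}\,dt.
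\]
The limit is $q_0/(q_0-q)$ for $q<q_0$ and is infinite for $q\geq q_0$.
Taking $q=p$ gives $C_{p,\mathrm{ac}}(W)=K$. So the range of exponents in
Theorem~\ref{thm:main} cannot be enlarged, and its constant is optimal up
to the factor $(2K)^{q/p}$.
\end{example}

\begin{remark}\label{rem:step}
The sequence $1,\,2K-1,\,0,\,0,\ldots$ satisfies \eqref{eq:window}.
However, the step function $w(t)=a_{\lfloor t\rfloor}$ equals $1$ on
$[0,1)$, while its average over $(t,2)$ tends to $2K-1$ as $t\uparrow1$.
Its one-sided $A_1$ constant is thus at least $2K-1$. Jumps of this kind
are what the renorming in \cite{Arnold} removes. In Lemma~\ref{lem:sets},
they are accounted for by using $|F|+m$ in place of $|F|$, which affects
the constant but not the exponent.
\end{remark}

\section{Estimates at the endpoint}\label{sec:endpoint}

Although $T$ need not be $q_0$-ACB, inequality \eqref{eq:rearranged}
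provides two substitutes.

\begin{cor}\label{cor:endpoint}
In the setting of Theorem~\ref{thm:main}, assume that $K>1$ and put
$A=(2K)^{q_0/p}$. For all $x\in X$, $N\geq1$ and $\lambda>0$,
\[
\bigl|\{0\leq k<N:\|T^kx\|>\lambda\}\bigr|
\leq AN\frac{\|x\|^{q_0}}{\lambda^{q_0}}
\]
and
\[
\frac1N\sum_{k=0}^{N-1}\|T^kx\|^{q_0}\leq A(1+\log N)\|x\|^{q_0}.
\]
\end{cor}

\begin{proof}
Let $m$ be the cardinality on the left of the first inequality. If $m=0$
or $\lambda<\|x\|$, that inequality holds because $m\leq N$ and $A\geq1$.
Otherwise $k=0$ is not counted, so $b_m>\lambda$, and
\eqref{eq:rearranged} gives $m\lambda^{q_0}\leq AN\|x\|^{q_0}$.

For $N\geq2$, summing the $q_0$-th powers in \eqref{eq:rearranged}, with
$N-1$ in place of $N$, gives
\[
\sum_{k=1}^{N-1}\|T^kx\|^{q_0}
\leq A(N-1)\|x\|^{q_0}\sum_{m=1}^{N-1}\frac1m
\leq A(N-1)(1+\log N)\|x\|^{q_0}.
\]
Adding the term $k=0$ proves the second inequality, which is trivial for
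$N=1$.
\end{proof}

\section{Concluding remarks}

The proofs involve the operator only through \eqref{eq:window}. They
therefore apply to a single orbit satisfying that inequality, and they
make no use of linearity.

For the shift in Example~\ref{ex:shift}, the norms $\|W^ke_N\|$,
$0\leq k<N$, are exactly the numbers $(N/m)^{1/q_0}$, $1\leq m\leq N$.
Hence neither the exponent in the weak-type estimate nor the order of the
logarithmic factor in Corollary~\ref{cor:endpoint} can be improved. The
exact constant in Theorem~\ref{thm:main} is not determined by our
argument.

\begin{q}
For $K>1$ and $1\leq p<q<pK/(K-1)$, what is the supremum of
$C_{q,\mathrm{ac}}(T)$ over all operators with $C_{p,\mathrm{ac}}(T)=K$?
\end{q}

\end{document}
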